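\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the size of generalized Sidon sets of small multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $\cA$ of integers is a $B_2[g]$ set if no integer has more than $g$ representations $a+a'$ with $a\le a'$ in $\cA$. We prove that, for large $N$, every $B_2[2]$ set $\cA\subseteq[1,N]$ satisfies
\[ |\cA|\le\sqrt{5N}=2.2360\ldots\sqrt N. \]
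The previous best constant was $2.2849$, and neither of the two autoconvolution bounds behind the earlier records can go below $2.284$. For all $g$ and $N$, we show that a $B_2[g]$ set in $[1,N]$ has at most $\sqrt{(16g/5-4/3)N}+\log N+2$ elements. The proofs apply different positive definite kernels to the even and odd parts of the indicator function of $\cA$. For $g=2$ they also use the fact that representation counts are integers. The same kernels give $\|f*f\|_2^2+\frac15\|f*f\|_\infty\ge\frac34$ for every probability density $f$ on an interval of length $1$. We also improve the upper bound for $B_3[g]$ sets with $2\le g\le7$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Generalized Sidon sets}
A set $\cA$ of integers is a $B_h[g]$ set if each integer has at most $g$ representations $a_1+\dots+a_h$ with $a_1\le\dots\le a_h$ in $\cA$. The $B_2[1]$ sets are the Sidon sets. The problem of how large a $B_2[g]$ subset of $[1,N]$ can be goes back to Sidon's questions of the 1930s, and the leading constant is unknown for every $g\ge2$. Our main result concerns the first open case.

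\begin{corollary}[The size of a {$B_2[2]$} set]\label{cor:two}
If $\cA\subseteq[1,N]$ is a $B_2[2]$ set, then
\[ |\cA|\le\sqrt{4.999\,N}+\log N+2. \]
In particular, $|\cA|\le\sqrt{5N}$ if $N$ is sufficiently large.
\end{corollary}

For arbitrary multiplicity we have the following.

\begin{corollary}[The size of a {$B_2[g]$} set]\label{cor:g}
If $\cA\subseteq[1,N]$ is a $B_2[g]$ set, then
\[ |\cA|\le\sqrt{\Big(\frac{16}{5}\,g-\frac43\Big)N}+\log N+2. \]
\end{corollary}

Let $F_g(N)$ be the largest size of a $B_2[g]$ subset of $[1,N]$, and put
\[ c_g=\limsup_{N\to\infty}\frac{F_g(N)}{\sqrt N}. \]
The results of Singer~\cite{Singer} and of Erd\H{o}s and Tur\'an~\cite{ET} give $c_1=1$. In 2001, Green~\cite{Green} proved that $c_g^2\le1.75\,(2g-1)$. The coefficient was lowered to $1.74217$ by Yu~\cite{Yu1,Yu2}, to $1.740463$ by Habsieger and Plagne~\cite{HP2}, and to $1.74024$ by White~\cite{White}. White's bound was the record for $g=2,3,4$, and Table~\ref{tab:bounds} compares it with ours. For $g=2$ these refinements together moved the bound from $2.2913$ to $2.2849$. The gain in Corollary~\ref{cor:two} is more than seven times as large.

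\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
$g$ & Green~\cite{Green} & White~\cite{White} & This paper\\ \hline
2 & 2.2913 & 2.2849 & 2.2361\\
3 & 2.9581 & 2.9498 & 2.8752\\
4 & 3.5000 & 3.4903 & 3.3863
\end{tabular}
\caption{Upper bounds on $c_g$.}\label{tab:bounds}
\end{table}

We do not determine $c_g$ for any $g\ge2$. The best lower bound for $g=2$ is still $c_2\ge4/\sqrt7=1.5118\ldots$, due to Habsieger and Plagne~\cite{HP1}.

\subsection{Autoconvolutions}
The earlier records come from two extremal problems. Let
\[ \mu_2=\inf_f\|f*f\|_2^2,\qquad \mu_\infty=\inf_f\|f*f\|_\infty, \]
where $f$ ranges over the probability densities on an interval of length $1$. Then
\begin{equation}\label{eq:old}
c_g^2\le\frac{2g-1}{\mu_2}\qquad\text{and}\qquad c_g^2\le\frac{2g}{\mu_\infty};
\end{equation}
see~\cite{Green,White} for the first inequality and~\cite{MO} for the second. White~\cite{White} showed that $0.574635<\mu_2<0.57465$. Cloninger and Steinerberger~\cite{CS} showed that $\mu_\infty\ge0.64$ (see~\cite{IX,KP} for recent refinements), and Matolcsi and Vinuesa~\cite{MV} that $\mu_\infty\le0.75496$.

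For $g=2$, the two right-hand sides in~\eqref{eq:old} therefore exceed $5.22$ and $5.29$. No improvement in the estimates for $\mu_2$ or $\mu_\infty$ could give Corollary~\ref{cor:two}. Our results also show that the first bound in~\eqref{eq:old} is not sharp for any $g\ge2$. For large $g$, the second bound remains better than Corollary~\ref{cor:g}.

The main source of the gain is that the two norms cannot be close to their infima at the same time.

\begin{corollary}[A mixed autoconvolution inequality]\label{cor:mixed}
If $f$ is a probability density on an interval of length $1$, then
\[ \|f*f\|_2^2+\tfrac15\|f*f\|_\infty\ge\tfrac34. \]
\end{corollary}

\noindent For comparison, $\mu_2+\mu_\infty/5<0.726$.

\subsection{Sums of three elements}
For $B_3[g]$ sets with $g\ge2$, the best earlier bound that we know is Timmons's~\cite{Timmons}: for large $N$, such a subset of $[1,N]$ has at most $(14.3\,gN)^{1/3}$ elements. The counting step in our proof has an analogue for three summands. It leads quickly to the following bound, which is smaller for $2\le g\le7$.

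\begin{theorem}\label{thm:three}
Fix $g$. If $N$ is sufficiently large and $\cA\subseteq[1,N]$ is a $B_3[g]$ set, then
\[ |\cA|^3\le2.62\,(6g-4)N. \]
In particular, a $B_3[2]$ set has at most $(21N)^{1/3}$ elements.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:statements} defines admissible triples, states two general theorems in terms of them, and derives the three corollaries. The theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:kernels} establishes the properties of the triple that we use. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, and Section~\ref{sec:questions} discusses what remains open. All numerical constants come from elementary expressions, and the integrals are evaluated in Appendix~\ref{sec:integrals}.

\section{Statements of Theorems}\label{sec:statements}

\subsection{Notation}
Logarithms are natural, and $g$ and $N$ are positive integers. We write $\delta(y)$ for the distance from $y$ to the nearest integer, and $\Lambda(y)=\max\{0,1-|y|\}$. Note that
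\begin{equation}\label{eq:unity}
\sum_{d\in\ZZ}\Lambda(y-d)=1\qquad\text{for all real }y.
\end{equation}
Let $\cF$ be the set of bounded, nonnegative, measurable functions that are supported on $[-\frac12,\frac12]$ and have integral $1$. The autoconvolution and the autocorrelation of $f$ are
\[ f*f(u)=\int f(x)f(u-x)\,dx,\qquad f\circ f(u)=\int f(x)f(u+x)\,dx. \]
For $f\in\cF$, both are probability densities on $[-1,1]$, and $\|f*f\|_2=\|f\circ f\|_2$ by Plancherel's theorem.

A \emph{kernel} is a real, even, square-integrable function on $[-1,1]$. Inner products $\langle\cdot,\cdot\rangle$ and norms of kernels are taken over $[-1,1]$. If $L$ is a kernel and $\varphi$ is a bounded real function supported on $[-\frac12,\frac12]$, the \emph{energy} of $\varphi$ is
\[ I_L(\varphi)=\iint L(x-y)\varphi(x)\varphi(y)\,dx\,dy. \]

\subsection{Admissible triples}

\begin{definition}[Admissible triple]\label{def:admissible}
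Let $P$ and $K$ be nonnegative kernels, and let $V$ be a real number. The triple $(P,K,V)$ is \emph{admissible} if
\[ \langle P,f\circ f\rangle+\langle K,f*f\rangle\ge V\qquad\text{for every }f\in\cF. \]
\end{definition}

The differences of a $B_2[g]$ set are controlled in mean square, and its sums are controlled pointwise. We will therefore pay for $P$ in $L^2$ and for $K$ in $L^1$.

Two special cases are essentially in the literature. The bounds of Yu~\cite{Yu1,Yu2} and of Habsieger and Plagne~\cite{HP2} for small $g$ test only the differences, which corresponds to $K=0$. Martin and O'Bryant~\cite{MO}, following another idea of Yu~\cite{Yu1}, test $f\circ f+f*f$ against a single kernel, which corresponds to $P=K$. They estimate the first term by Cauchy--Schwarz and the second pointwise, as we do. Our triple lies between these two cases.

For $0<|u|\le1$, put
\begin{equation}\label{eq:LD}
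L(u)=-\log|u|+\frac{u^2}{2},\qquad
D(u)=\begin{cases}1+\log2-2|u|+u^2/2,&|u|\le\frac12,\\ L(u),&|u|\ge\frac12.\end{cases}
\end{equation}
Thus $D$ is obtained from $L$ by replacing the logarithm, near the origin, by its tangent lines at $\pm\frac12$. Set
\begin{equation}\label{eq:triple}
P_0=\frac{L+D}{2},\qquad K_0=\frac{L-D}{2},\qquad V_0=\log4+\frac{31}{256}=1.507388\ldots.
\end{equation}
The next two lemmas, proved in Section~\ref{sec:kernels}, contain all that we need to know about these objects.

\begin{lemma}[An admissible triple]\label{lem:triple}
The triple $(P_0,K_0,V_0)$ is admissible. Moreover,
\begin{equation}\label{eq:moments}
\|K_0\|_1=\frac14,\qquad \int_0^1P_0=\frac{25}{24},\qquad \int_0^1P_0^2=\frac{1573}{960}-\frac{\log2}{4}<1.465255,
\end{equation}
and for $N\ge2$,
\begin{equation}\label{eq:origin}
N\int\Lambda(Nu)P_0(u)\,du\le\tfrac12\log N+1.6.
\end{equation}
\end{lemma}

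\begin{lemma}[The gain from integrality]\label{lem:rounding}
If $v=\frac58+\frac74P_0$, then $\int_0^1\delta(v(u))^2\,du>0.094$.
\end{lemma}

\subsection{The theorems}

\begin{theorem}[Bound on {$B_2[g]$} sets]\label{thm:main}
Let $(P,K,V)$ be admissible, let $b,t\ge0$, and put $v=b+tP$. Define
\begin{align*}
X&=\int_{-1}^1\big(v(u)^2-\delta(v(u))^2\big)\,du+4gt\|K\|_1,\\
Y&=2(b+tV)-(2g-1),\\
Z&=N\int\Lambda(Nu)v(u)\,du.
\end{align*}
If $Y>0$, then every $B_2[g]$ set $\cA\subseteq[1,N]$ satisfies
\[ |\cA|\le\sqrt{\frac XY\,N}+\frac{2Z}{Y}. \]
\end{theorem}

\begin{theorem}[Bound on autoconvolutions]\label{thm:analytic}
Let $(P,K,V)$ be admissible, let $b,t\ge0$, and put $v=b+tP$. Every probability density $f$ on an interval of length $1$ satisfies
\[ \|f*f\|_2^2+2t\|K\|_1\|f*f\|_\infty\ge2(b+tV)-\|v\|_2^2. \]
\end{theorem}

The corollaries follow by choosing $b$ and $t$. Corollaries~\ref{cor:two} and~\ref{cor:g} are trivial for $N=1$, so we assume that $N\ge2$.

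\begin{proof}[Proof of Corollary~\ref{cor:two}]
Apply Theorem~\ref{thm:main} to $(P_0,K_0,V_0)$ with $g=2$, $b=\frac58$ and $t=\frac74$. By~\eqref{eq:moments},
\[ \int_0^1v^2<\frac{25}{64}+\frac{35}{16}\cdot\frac{25}{24}+\frac{49}{16}\cdot1.465255<7.1567. \]
Together with Lemma~\ref{lem:rounding}, this gives
\[ X<2(7.1567-0.094)+3.5=17.6254. \]
Also $Y=\frac72V_0-\frac74>3.5258$. Since $4.999\cdot3.5258>17.6254$, we have $X/Y<4.999$. Finally, \eqref{eq:origin} gives $Z\le0.875\log N+3.425$, and hence $2Z/Y\le\log N+2$.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{cor:g} and~\ref{cor:mixed}]
Let $v_0=\frac1{12}+\frac25P_0$. By~\eqref{eq:triple} and~\eqref{eq:moments},
\begin{equation}\label{eq:v0}
2\Big(\frac1{12}+\frac25V_0\Big)>1.372,\qquad \|v_0\|_2^2=\frac{11}{72}+\frac8{25}\int_0^1P_0^2<0.622.
\end{equation}
Corollary~\ref{cor:mixed} is now Theorem~\ref{thm:analytic} with $v=v_0$.

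For Corollary~\ref{cor:g}, put $\kappa=\frac{16}5g-\frac43$, so that $2g-1=\frac34\kappa-\frac25g$. Apply Theorem~\ref{thm:main} with $v=\kappa v_0$, and discard the term $\delta(v)^2$. By~\eqref{eq:v0},
\[ X\le0.622\,\kappa^2+\tfrac25g\kappa,\qquad Y\ge1.372\,\kappa-(2g-1)=0.622\,\kappa+\tfrac25g. \]
Thus $X/Y\le\kappa$. Since $\frac25g\ge\frac18\kappa$, we also have $Y\ge0.747\,\kappa$. By~\eqref{eq:origin}, $Z\le\kappa(0.2\log N+0.724)$, and so $2Z/Y\le\log N+2$.
\end{proof}

\subsection{Green's bound from logarithmic energy}
As a first example we recover Green's bound, with nearly the best possible constant. The tool is a classical formula for logarithmic energy, which is used again in Section~\ref{sec:kernels}.

\begin{lemma}\label{lem:log}
Let $f\in\cF$, and let $\tau_k=\int\cos(k\arccos2x)f(x)\,dx$. Then
\[ \iint-\log|x-y|\,f(x)f(y)\,dx\,dy=\log4+\sum_{k\ge1}\frac2k\tau_k^2. \]
\end{lemma}

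\begin{proof}
Write $x=\frac12\cos\theta$ and $y=\frac12\cos\phi$, with $\theta,\phi\in[0,\pi]$. Then
\[ |x-y|=\frac14\,\Big|2\sin\frac{\theta+\phi}2\Big|\,\Big|2\sin\frac{\theta-\phi}2\Big|. \]
The Fourier series $-\log|2\sin(\alpha/2)|=\sum_{k\ge1}k^{-1}\cos k\alpha$ therefore gives
\[ -\log|x-y|=\log4+\sum_{k\ge1}\frac2k\cos k\theta\cos k\phi, \]
with convergence in $L^2([0,\pi]^2)$. The measure $f(x)\,dx$ has a bounded density in the variable $\theta$, so we may integrate term by term.
\end{proof}

It follows that $(-\log|u|,\,0,\,\log4)$ is admissible. Theorem~\ref{thm:analytic}, with $t=\frac12(\log4-1)$ and $b=\frac12-t$, now gives
\[ \mu_2\ge\tfrac12+\tfrac12(\log4-1)^2=0.57461\ldots, \]
and so $c_g^2\le1.7404\,(2g-1)$ by~\eqref{eq:old}.

This example also shows where there is room to improve. Logarithmic energy is minimized by the arcsine density, which is known to be almost extremal for $\mu_2$~\cite{MO,White}. Its autoconvolution is unbounded at the origin, whereas the sums of a $B_2[g]$ set have bounded multiplicity. The kernel $K_0$ is concentrated near the origin in order to exploit this.

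\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:analytic}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=|\cA|\ge1$ and $\lambda=n^2/N$. For $d\ne0$, let $r(d)$ be the number of pairs $(a,a')\in\cA^2$ with $a-a'=d$, and put $r(0)=0$. The first step is standard; see, for example, \cite[Lemma~2]{HP2}.

\begin{claim}\label{claim:energy}
$\displaystyle\sum_{d}r(d)^2\le(2g-1)n^2$.
\end{claim}

The sum counts the quadruples in $\cA^4$ with $a_1-a_2=a_3-a_4\ne0$. Fix $a_1$ and $a_4$. Then $(a_2,a_3)$ is one of the at most $2g$ ordered representations of $a_1+a_4$. The representation $(a_1,a_4)$ is excluded because $a_1\ne a_2$. This proves the claim.

Next we replace $\cA$ by a union of intervals, as in~\cite{MO}, and separate the contribution of the zero difference, as in~\cite{COT}. Define $f\in\cF$ by
\[ f(x)=\frac Nn\sum_{a\in\cA}\one_{[a-1,a)}\Big(Nx+\frac N2\Big), \]
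and put $\rho(u)=\sum_d r(d)\Lambda(Nu-d)$. Direct calculation gives
\begin{align}
\lambda\,f\circ f(u)&=n\Lambda(Nu)+\rho(u),\label{eq:diff}\\
\lambda\,f*f(u)&=\sum_{a,a'\in\cA}\Lambda(Nu+N+1-a-a')\le2g.\label{eq:sum}
\end{align}
The last inequality follows from~\eqref{eq:unity} and the $B_2[g]$ property.

\begin{claim}\label{claim:upper}
$\displaystyle2\langle v,\rho\rangle\le(2g-1)\lambda+\int_{-1}^1\big(v^2-\delta(v)^2\big)$.
\end{claim}

We use the rounding device familiar from the Johnson bound in coding theory. Since $r(d)$ is an integer, $(r(d)-v(u))^2\ge\delta(v(u))^2$ for all $d$ and $u$. Equivalently,
\[ 2v(u)r(d)\le r(d)^2+v(u)^2-\delta(v(u))^2. \]
Multiply by $\Lambda(Nu-d)$, sum over $d\in\ZZ$ using~\eqref{eq:unity}, and integrate over $u\in[-1,1]$. This yields
\[ 2\langle v,\rho\rangle\le\frac1N\sum_dr(d)^2+\int_{-1}^1\big(v^2-\delta(v)^2\big), \]
and Claim~\ref{claim:energy} bounds the first term on the right by $(2g-1)\lambda$.

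\begin{claim}\label{claim:lower}
$\displaystyle\langle v,\rho\rangle\ge\lambda(b+tV)-2gt\|K\|_1-\frac{nZ}{N}$.
\end{claim}

By~\eqref{eq:diff} and $\int f\circ f=1$, we have
\[ \langle v,\rho\rangle=\lambda b+t\lambda\langle P,f\circ f\rangle-\frac{nZ}N. \]
Admissibility, \eqref{eq:sum} and $K\ge0$ give
\[ \lambda\langle P,f\circ f\rangle\ge\lambda V-\langle K,\lambda\,f*f\rangle\ge\lambda V-2g\|K\|_1. \]
Since $t\ge0$, the claim follows.

Claims~\ref{claim:upper} and~\ref{claim:lower} together say that $Y\lambda\le X+2nZ/N$, that is,
\[ n^2\le\frac XY\,N+\frac{2Z}{Y}\,n. \]
Here $Z\ge0$, and $X\ge0$ because $\delta(v)\le|v|$. For $\alpha,\beta\ge0$, the inequality $n^2\le\alpha+\beta n$ implies $n\le\sqrt\alpha+\beta$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
We may translate $f$ so that it is supported on $[-\frac12,\frac12]$. If $f$ is bounded, then expanding $\|f\circ f-v\|_2^2\ge0$ and using admissibility gives
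\[ \|f*f\|_2^2=\|f\circ f\|_2^2\ge2\langle v,f\circ f\rangle-\|v\|_2^2\ge2(b+tV)-2t\langle K,f*f\rangle-\|v\|_2^2. \]
As $\langle K,f*f\rangle\le\|K\|_1\|f*f\|_\infty$, this proves the theorem for bounded $f$.

In general, let $\gamma_j=\int\min\{f,j\}$ and $f_j=\gamma_j^{-1}\min\{f,j\}\in\cF$. Then $0\le f_j*f_j\le\gamma_j^{-2}f*f$ and $\gamma_j\to1$. Apply the bounded case to $f_j$ and let $j\to\infty$.
\end{proof}

\section{The kernels}\label{sec:kernels}

\subsection{Admissibility}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
Both $L$ and $D$ are continuously differentiable and convex on $(0,1]$, with negative derivative on $(0,1)$. At $u=1$, both have value $\frac12$ and derivative $0$. In particular, $P_0\ge\frac12$. The kernel $K_0$ vanishes for $|u|\ge\frac12$, and
\[ K_0(u)=\tfrac12\big(2|u|-1-\log(2|u|)\big)\ge0\qquad\text{for }0<|u|\le\tfrac12. \]

Let $f\in\cF$, and let $f_\pm(x)=\frac12(f(x)\pm f(-x))$ be its even and odd parts. For any kernel $M$, expanding the energy and changing the signs of the variables gives
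\[ I_M(f_\pm)=\frac12\iint\big(M(x-y)\pm M(x+y)\big)f(x)f(y)\,dx\,dy=\frac12\langle M,\,f\circ f\pm f*f\rangle. \]
Consequently
\begin{equation}\label{eq:split}
\langle P_0,f\circ f\rangle+\langle K_0,f*f\rangle=I_L(f_+)+I_D(f_-).
\end{equation}
We bound the two energies separately.

\begin{claim}\label{claim:even}
$I_L(f_+)\ge V_0$.
\end{claim}

The function $f_+$ belongs to $\cF$. Let $\tau_k$ be its coefficients from Lemma~\ref{lem:log}. By that lemma, the logarithmic term of $L$ contributes at least $\log4+\tau_2^2$. Since $f_+$ is even and $\cos(2\arccos2x)=8x^2-1$, the quadratic term contributes
\[ \frac12\iint(x-y)^2f_+(x)f_+(y)\,dx\,dy=\int x^2f_+(x)\,dx=\frac{1+\tau_2}{8}. \]
Hence
\[ I_L(f_+)\ge\log4+\tau_2^2+\frac{1+\tau_2}8=V_0+\Big(\tau_2+\frac1{16}\Big)^2\ge V_0. \]

\begin{claim}\label{claim:odd}
$I_D(f_-)\ge0$.
\end{claim}

As in P\'olya's criterion for positive definiteness, we write $D$ as a positive mixture of tent functions. Since $D(1)=\frac12$ and $D'(1)=0$, Taylor's formula gives
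\[ D(u)=\frac12+\int_0^1\max\{0,s-|u|\}\,D''(s)\,ds\qquad(|u|\le1). \]
Here $D''(s)$ equals $1$ for $s<\frac12$ and $1+s^{-2}$ for $s>\frac12$. The function $\max\{0,s-|u|\}$ is the autocorrelation of the window $\one_{[0,s]}$. Therefore
\[ I_D(f_-)=\frac12\Big(\int f_-\Big)^2+\int_0^1\big\|f_-*\one_{[0,s]}\big\|_2^2\,D''(s)\,ds\ge0. \]

Admissibility follows from~\eqref{eq:split} and Claims~\ref{claim:even} and~\ref{claim:odd}. The integrals~\eqref{eq:moments} are evaluated in Appendix~\ref{sec:integrals}. To prove~\eqref{eq:origin}, note that for $0<u\le\frac12$,
\begin{equation}\label{eq:Pformula}
P_0(u)=\tfrac12(1+\log2-\log u)-u+\tfrac12u^2\le\tfrac12(1+\log2-\log u).
\end{equation}
Since $\int\Lambda=1$ and $-\int\Lambda(y)\log|y|\,dy=\frac32$, the left side of~\eqref{eq:origin} is at most
\[ \tfrac12\big(\log N+\tfrac52+\log2\big)<\tfrac12\log N+1.6. \qedhere\]
\end{proof}

\subsection{The gain from integrality}

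\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
On $(0,1]$, the function $v=\frac58+\frac74P_0$ is continuously differentiable and convex, with $v'<0$ on $(0,1)$. It decreases from $+\infty$ to $v(1)=\frac32$. For each integer $j\ge4$, define $u_j$ by $v(u_j)=j/2$, so that $u_j\to0$. From~\eqref{eq:LD} and~\eqref{eq:Pformula},
\[ v(\tfrac13)=2.581\ldots,\qquad v(\tfrac12)=2.056\ldots,\qquad v(\tfrac35)=1.833\ldots. \]
Hence $u_5>\frac13$ and $\frac12<u_4<\frac35$.

We first treat the interval $(0,u_4]$. Let $w=-(v^{-1})'$. By convexity, $w$ is positive and nonincreasing on $[2,\infty)$. The integral of $\delta(y)^2$ over $[\frac j2,\frac{j+1}2]$ is $\frac1{24}$, and $u_{j+1}-u_{j+2}\le\frac12w(\frac{j+1}2)$. So, for $j\ge4$,
\[ \int_{u_{j+1}}^{u_j}\delta(v(u))^2\,du=\int_{j/2}^{(j+1)/2}\delta(y)^2w(y)\,dy\ge\frac1{24}\,w\Big(\frac{j+1}2\Big)\ge\frac{u_{j+1}-u_{j+2}}{12}. \]
Summing over $j\ge4$, we obtain
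\begin{equation}\label{eq:left}
\int_0^{u_4}\delta(v)^2\ge\frac{u_5}{12}>\frac1{36}>0.0277.
\end{equation}

On $[\frac12,1]$ we have $P_0=L$ and $\frac32\le v<2.057$, so $\delta(v)=|v-2|=|\frac74L-\frac{11}8|$. By~\eqref{eq:J} in the appendix, $\int_{1/2}^1\delta(v)^2>0.0668$. The interval $[\frac12,u_4]$ contributes at most $0.1\cdot0.057^2<0.0004$ to this integral. Thus
\begin{equation}\label{eq:right}
\int_{u_4}^1\delta(v)^2>0.0664.
\end{equation}
Adding~\eqref{eq:left} and~\eqref{eq:right} proves the lemma.
\end{proof}

\section{Sums of three elements}\label{sec:three}

The argument follows the pattern of Green's~\cite{Green}: we compare a count of solutions with the contribution of a few low frequencies.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $n=|\cA|$, which we may assume to be large. Let $R(m)$ be the number of triples $(a_1,a_2,a_3)\in\cA^3$ with $a_1+a_2-a_3=m$ and $a_3\notin\{a_1,a_2\}$. Then $\sum_mR(m)^2$ is at most the number of solutions in $\cA$ of
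\[ a_1+a_2+a_3'=a_1'+a_2'+a_3,\qquad a_3\notin\{a_1,a_2\}. \]
Fix $(a_1,a_2,a_3')$. At most $6(g-1)$ choices of $(a_1',a_2',a_3)$ are not rearrangements of this triple. A rearrangement must have $a_3=a_3'$, so there are at most two of those. Hence
\begin{equation}\label{eq:R}
\sum_mR(m)^2\le(6g-4)n^3.
\end{equation}

For $a\in\cA$, put $\theta_a=\frac{2\pi}{3N}\big(a-\frac{N+1}2\big)$, and let $z_j=\frac1n\sum_{a\in\cA}e^{ij\theta_a}$. The triples excluded from the definition of $R$ represent each element of $\cA$ exactly $2n-1$ times, and represent nothing else. Therefore
\[ \Big|\sum_mR(m)e^{2\pi ijm/(3N)}\Big|=n^3|z_j|^3+O(n^2). \]
The support of $R$ lies in $[2-N,2N-1]$, so we may apply Parseval's identity modulo $3N$. Keeping the frequencies $0,\pm1,\pm3$, we get
\begin{equation}\label{eq:parseval}
\sum_mR(m)^2\ge\frac{n^6}{3N}\Big(1+2|z_1|^6+2|z_3|^6-O(1/n)\Big).
\end{equation}

Since $|\theta_a|\le\pi/3$, the number $y=\cos\theta_a$ lies in $[\frac12,1]$, and
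\[ 4\cos\theta_a-\cos3\theta_a-3=(1-y)(2y-1)(2y+3)\ge0. \]
Averaging over $a$ gives $4|z_1|+|z_3|\ge3$. By H\"older's inequality,
\[ |z_1|^6+|z_3|^6\ge\frac{3^6}{(4^{6/5}+1)^5}>0.074. \]
Now~\eqref{eq:R} and~\eqref{eq:parseval} give $n^3(1.148-O(1/n))\le3(6g-4)N$. The theorem follows because $3/1.148<2.62$.
\end{proof}

\section{Unresolved Questions}\label{sec:questions}

\subsection{The limits of admissible triples}
The triple~\eqref{eq:triple} was chosen to make the integrals elementary, and we do not expect it to be optimal. However, no triple gives $c_2<2$ through Theorem~\ref{thm:main}. To see this, let $f$ be the uniform density, for which $f*f\le1$ and $\|f\circ f\|_2^2=\frac23$. Admissibility and $\|4f\circ f-v\|_2^2\ge0$ give
\[ 8(b+tV)-8t\|K\|_1\le8\langle v,f\circ f\rangle\le\|v\|_2^2+\tfrac{32}3. \]
Since $\int_{-1}^1\delta(v)^2\le\frac12$, for $g=2$ we obtain $4Y-X\le\frac{32}3+\frac12-12<0$.

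\begin{question}
What is the best constant on the right-hand side of Corollary~\ref{cor:mixed}? More generally, how small can $\|f*f\|_2$ be when $\|f*f\|_\infty$ is bounded by a given number?
\end{question}

\subsection{The size of generalized Sidon sets}
We now know that $4/\sqrt7\le c_2<\sqrt5$. By the calculation above, a positive answer to the first part of the next question would need more than Theorem~\ref{thm:main}.

\begin{question}
Is $c_2<2$? Does $F_2(N)/\sqrt N$ converge?
\end{question}

The constant $\mu_2$ also governs the best upper bounds for $B_3[1]$ and $B_4[1]$ subsets of $[1,N]$, which are asymptotic to $(2N/\mu_2)^{1/3}$ and $(4N/\mu_2)^{1/4}$~\cite{Green,White}. Our argument does not improve these, because such sets are too sparse to force a bound on $\|f*f\|_\infty$.

\begin{question}
Can the constants $(2/\mu_2)^{1/3}$ and $(4/\mu_2)^{1/4}$ be lowered?
\end{question}

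\appendix

\section{The integrals}\label{sec:integrals}

Write $\ell=\log2=0.69314718\ldots$ and $k(y)=y-1-\log y$, so that $K_0(u)=\frac12k(2u)$ for $0<u\le\frac12$. The formula
\[ \int_0^1y^m(-\log y)^j\,dy=\frac{j!}{(m+1)^{j+1}} \]
gives
\[ \int_0^1k=\frac12,\qquad\int_0^1k^2=\frac56,\qquad-\int_0^1k(y)\log y\,dy=\frac54,\qquad\int_0^1y^2k(y)\,dy=\frac1{36}, \]
and also
\[ \int_0^1L=\frac76,\qquad\int_0^1L^2=2+\frac19+\frac1{20}=\frac{389}{180}. \]
Substituting $y=2u$, so that $L(u)=-\log y+\ell+y^2/8$, we find
\[ \int_0^1K_0=\frac18,\qquad\int_0^1K_0^2=\frac5{48},\qquad\int_0^1K_0L=\frac5{16}+\frac\ell8+\frac1{1152}. \]
Thus $\|K_0\|_1=\frac14$. Since $P_0=L-K_0$,
\[ \int_0^1P_0=\frac{25}{24},\qquad\int_0^1P_0^2=\frac{389}{180}-\frac58-\frac\ell4-\frac1{576}+\frac5{48}=\frac{1573}{960}-\frac\ell4=1.4652548\ldots. \]
This proves~\eqref{eq:moments}.

On the interval $[\frac12,1]$, integration by parts gives
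\begin{align*}
\int_{1/2}^1L&=\frac{31}{48}-\frac\ell2=0.29925974\ldots,\\
\int_{1/2}^1L^2&=\Big(1-\ell-\frac{\ell^2}2\Big)+\Big(\frac7{72}-\frac\ell{24}\Big)+\frac{31}{640}=0.18340490\ldots.
\end{align*}
Therefore
\begin{equation}\label{eq:J}
\int_{1/2}^1\Big(\frac74L-\frac{11}8\Big)^2=\frac{49}{16}\int_{1/2}^1L^2-\frac{77}{16}\int_{1/2}^1L+\frac{121}{128}=0.066802\ldots,
\end{equation}
which is the value used in the proof of Lemma~\ref{lem:rounding}.

\end{document}
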